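# Symbolic computation of meromorphic travelling waves for nonlinear PDEs with resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is given that bounds the degree of the exact travelling waves of a large class of polynomial systems of PDEs. One bound serves for all parameter values and wave speeds. In contrast to earlier general completeness theorems, the Laurent expansions of the waves may contain free coefficients (resonances).

Under a nondegeneracy condition on the leading terms, every meromorphic wave is an elliptic or degenerate elliptic function of bounded degree, or comes from one of three classical second-order systems through a map of bounded degree, or solves a subsystem of order at least three that has a full family of Laurent solutions. The last case cannot occur if each balance has at most one resonance. A finite, computable list of ansätze then contains all meromorphic waves.

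As an example, the meromorphic waves of a family of fifth-order KdV equations are determined explicitly.

## 1. Introduction

Pulses, fronts and periodic wave trains in fluids, plasmas and optical fibres are often described by hyperbolic or elliptic functions. Baldwin *et al.* (2004) automated the search for such waves. For a polynomial system of PDEs with parameters, their algorithms compute solutions that are polynomial in tanh, sech, sn or cn, together with the conditions on the parameters. The degree comes from balancing exponents, or is fixed at two in the mixed tanh-sech method. Completeness is not claimed.

Polynomials in these functions have at most two poles per period. A general elliptic or solitary wave can have many more, so a complete method has to bound the number of poles.

The standard completeness theorem is due to Eremenko (2006). If an autonomous algebraic ODE has one term of top degree and *finitely many* Laurent solutions with a pole, then its meromorphic solutions are elliptic or degenerate elliptic. They can be computed by the methods of Musette and Conte (2003) or Demina and Kudryashov (2011). See Conte *et al.* (2025) for a review. Each Laurent series occurs at most once per period, and this bounds the degree. A single free Laurent coefficient defeats the argument, unless a first integral or a symmetry removes it.

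In this paper we obtain a computable bound without that finiteness assumption. The bound applies to systems of any order, is uniform in the parameters, and does not depend on the size of the Fuchs indices. Waves that exceed it do exist, and we describe where they lie.

Section 2 gives the main steps of the algorithm and the main theorem. The details and proofs are in Section 3. Section 4 contains examples, Section 5 reviews related work, and Section 6 discusses limitations.

## 2. Algorithm to compute meromorphic travelling waves for nonlinear PDEs

The steps are illustrated with the family

$$u_t+\alpha u^2u_x+\beta u_xu_{xx}+\gamma uu_{xxx}+u_{xxxxx}=0,\qquad \alpha\neq0, \tag{1}$$

which Baldwin *et al.* use to show the limits of their package.

**Step W1: Transform the PDE into a weighted first-order system**

We assume that in the frame $\xi=\sum c_jx_j+\Delta$ the PDEs reduce to

$$y_i'=F_i(y;\lambda)\quad(1\le i\le n),\qquad H_l(y;\lambda)=0. \tag{2}$$

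The $F_i$ and $H_l$ are polynomials whose coefficients are algebraic numbers. The complex vector $\lambda$ collects the parameters, wave numbers and integration constants. The finitely many constraints $H_l$ are optional; they can record known first integrals.

Give $y_i$ a positive integer weight $w_i$, such that $F_i$ has weight at most $w_i+1$. Let $H_l$ have weight at most $\tilde w_l$. Write $F_i^0$ and $H_l^0$ for the parts of weight exactly $w_i+1$ and $\tilde w_l$. We call $\lambda$ *nondegenerate* if $F^0$ and $H^0$ have no common zero other than $y=0$.

For nondegenerate $\lambda$, a *wave* is any nonconstant solution of (2) that is meromorphic in $\mathbb C$. For other $\lambda$ we impose two further conditions:

- the poles of $y_i$ have order at most $w_i$;
- $y$ is elliptic, or is rational in some $e^{\kappa\xi}$ with finite limits as $e^{\kappa\xi}\to0,\infty$.

In both cases, nonconstant solutions that are polynomials of degrees at most $w_i$ in tanh and sech, or in Jacobi's functions, are waves.

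**Example:** With $\xi=x+ct$, one integration of (1) gives

$$E(u):=u''''+\gamma uu''+\tfrac12(\beta-\gamma)u'^2+\tfrac13\alpha u^3+cu+k=0. \tag{3}$$

Take $y=(u,u',u'',u''')$ with weights $2,3,4,5$. All parameter values with $\alpha\ne0$ are nondegenerate.

**Step W2: Compute the Laurent solutions**

Let $W=\operatorname{diag}(w_i)$. A *balance* is a vector $a\neq0$ with $F^0(a)+Wa=0$ and $H^0(a)=0$. Its *Fuchs indices* are the eigenvalues of $\mathcal K(a)=DF^0(a)+W$, counted with multiplicity. One of them is $-1$, with eigenvector $Wa$. The positive integer indices are the *resonances*.

We call $\lambda$ *admissible* if there are finitely many balances. Every nondegenerate $\lambda$ is admissible (Section 3.1).

Fix an admissible $\lambda$. Let $L$ be the set of formal solutions of (2) of the form

$$\ell_i=\sum_{j\ge0}a_{j,i}\,\xi^{\,j-w_i},\qquad a_0\neq0. \tag{4}$$

Then $a_0$ is a balance, and

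$$(j-\mathcal K(a_0))\,a_j=P_j(a_0,\dots,a_{j-1}). \tag{5}$$

The polynomial $P_j$ has weight at most $j$ when each $a_i$ is given weight $i$. Let $r_0$ be a bound for all resonances. For each balance, every $a_j$ is a polynomial of degree at most $j$ in $a_1,\dots,a_{r_0}$. Hence $L$ is an algebraic set in the coordinates $a_0,\dots,a_{r_0}$.

**Example:** For (3), $u\sim a\xi^{-2}$ with $\frac13\alpha a^2+(2\beta+4\gamma)a+120=0$. The indices are $-1$ and the roots of

$$r^3-15r^2+(86+\gamma a)r-120+\tfrac13\alpha a^2. \tag{6}$$

If 1 and 2 are not indices, then $u=a\xi^{-2}+u_3\xi+u_4\xi^2+\cdots$, where

$$10(36+\beta a)u_4=ca. \tag{7}$$

**Step W3: Sieve the Laurent solutions**

Start with $S=L$. Look for a polynomial $g(y)$ such that

$$g(\ell)=O(\xi)\quad\text{for all }\ell\in S, \tag{8}$$

while $g(\ell)\ne0$ for some $\ell\in S$. For $g$ of bounded weight, (8) is a linear system. Replace $S$ by $\{\ell\in S: g(\ell)=0\}$ and repeat. Lemma 1 below shows that no wave is lost.

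The sets $S$ are algebraic and decrease strictly. So the process ends at a set $S^*$ for which (8) implies $g(\ell)=0$ on $S^*$. Step W4 does not require us to recognize $S^*$.

**Example:** Ito's equation is (1) with $(\alpha,\beta,\gamma)=(2,6,3)$. Let $c\ne0$. The balance $a=-6$ violates (7). The balance $a=-30$ has resonances 8 and 12, and $g=u''+\frac15u^2+\frac5{24}c$ satisfies (8). Every wave therefore solves $g=0$, and is a translate of $-30\wp$ with $g_2=-c/72$.

**Step W4: Determine the degree bound**

We need three second-order *models*. In the first two, $h$ moves on a plane algebraic curve according to a rational vector field, and the $b_i$ are rational functions of $h$.

- **(M1) Riccati:** $v'=b_2(h)v^2+b_1(h)v+b_0(h)$.
- **(M2) Weierstrass:** $v'=b_0(h)\eta$, where $\eta^2=4v^3-g_2v-g_3$. Thus $v=\wp(\int b_0(h)\,d\xi)$.
- **(M3) Jacobi inversion:** $v_1'/\eta_1+v_2'/\eta_2=\mu_1$ and $v_1v_1'/\eta_1+v_2v_2'/\eta_2=\mu_2$. Here $\eta_i^2=f(v_i)$ for a squarefree quintic $f$, and the $\mu_i$ are constants.

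Put $\delta=\sum F_i\,\partial/\partial y_i$. An algebraic set is *invariant* if $\delta$ preserves its ideal. A solution that meets such a set stays in it.

**Theorem.** *From (2) and the weights one can compute an integer $N$ such that, for every admissible $\lambda$, every wave $y$ satisfies at least one of the following.*

*(i) The $y_i$ are rational in $\xi$, or rational in one function $\tanh\kappa\xi$, or elliptic with a common lattice. Their degrees (orders, in the elliptic case) are at most $N$.*

*(ii) Locally $y=\Phi(z(\xi))$, where $z$ solves one of the models and $\Phi$ is a rational map that sends solutions of the model to solutions of (2). The model and $\Phi$ are given by polynomials of degree at most $N$.*

*(iii) The wave lies on an irreducible invariant variety of dimension $d\ge3$ and degree at most $N$. This variety contains a family of convergent Laurent solutions (4) in which $a_0,\dots,a_N$ depend on $d-1$ independent parameters.*

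Together with the position of the pole, the family in (iii) has the full number $d$ of constants required by the Painlevé test.

If all coefficients of (2) are treated as parameters, the theorem gives a bound $N$ that depends only on the weights.

**Corollary.** *Let $\lambda$ be admissible, and suppose that no balance has two indices in $\{1,\dots,N\}$. Then every wave satisfies (i) or (ii). In particular, this holds if each balance has at most one resonance, and hence whenever $n\le2$.*

*Proof.* By (5), the possible values of $(a_0,\dots,a_N)$ form a set of dimension at most one. This excludes (iii). ∎

**Example:** The roots of (6) sum to 15. Two roots in $\{1,\dots,N\}$ therefore determine $\gamma a$ and $\alpha a^2$, and the balance equation then determines $\beta a$. So, up to scaling of $u$, *all but finitely many equations (1) have only waves of types (i) and (ii), with a single $N$ for all $\alpha,\beta,\gamma,c,k$.*

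**Step W5: Derive and solve the algebraic systems**

Once $N$ is known, (i) and (ii) are finitely many ansätze with finitely many unknown coefficients. Substitution into (2) gives polynomial equations and inequations. Elimination gives the coefficients and the exact conditions on $\lambda$. Under the hypothesis of the corollary, the output contains every wave.

## 3. Key Algorithms

In Sections 3.1–3.3 an admissible $\lambda$ is fixed. Section 3.4 makes the results uniform in $\lambda$ and effective.

### 3.1 Correctness of the sieve

Put $\|y\|=\max|y_i|^{1/w_i}$, and suppose first that $\lambda$ is nondegenerate. On the compact set $\|y\|=1$, the largest of the numbers $|F_i^0|,|H_l^0|$ is at least some $2\varepsilon>0$. Rescaling shows that if $H(y)=0$ and $\|y\|$ is large, then $|F_i(y)|\ge\varepsilon\|y\|^{w_i+1}$ for some $i$.

The same holds with $F^0,H^0$ in place of $F,H$. So the balances form a bounded algebraic set, which must be finite. Moreover, every solution of (2) satisfies

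$$\|y\|\le C+\varepsilon^{-1}\max_{y_i\not\equiv0}|y_i'/y_i|. \tag{9}$$

**Lemma 1.** *A wave $y$ has poles, and its expansion at each pole belongs to $L$. If $g$ is a polynomial and $g(y)$ vanishes at every pole of $y$, then $g(y)\equiv0$.*

*Proof.* The pole order of $y_i$ is at most $w_i$, by (9) or by definition. At a given pole, let $\sigma\in(0,1]$ be the largest ratio of pole order to weight, attained by $y_i$. The equation $y_i'=F_i$ gives $\sigma w_i+1\le\sigma(w_i+1)$. So $\sigma=1$, which means $a_0\ne0$.

Let $g$ be as stated, so that $g(y)$ is entire. If $y$ is rational, then (9) shows that it is bounded at infinity. In that case, and for all waves with degenerate $\lambda$, the $y_i$ are functions on a compact curve whose only poles are the poles of $y$. Poles exist because $y$ is nonconstant. Then $g(y)$ is constant, and hence zero.

There remains a transcendental $y$ with nondegenerate $\lambda$. Let $T(r)=\sum T(r,y_i)$, and let $\overline N(r)$ count the poles of $y$ without multiplicity. By (9) and the lemma on the logarithmic derivative (Hayman, 1964),

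$$\sum_i m(r,y_i)=O(\log r+\log T(r))=o(T(r)) \tag{10}$$

outside a set of finite measure. Hence $T(r)\le(\sum w_i)\overline N(r)+o(T(r))$, and poles exist. If $g(y)\not\equiv0$, the first main theorem gives

$$\overline N(r)\le T(r,g(y))+O(1)=m(r,g(y))+O(1)=o(T(r)),$$

a contradiction. ∎

For an algebraic subset $S\subset L$, let $Y(S)\subset\mathbb C^n$ be the zero set of the ideal $\{g: g(\ell)=0\text{ for all }\ell\in S\}$. This ideal is radical, contains the $H_l$, and is preserved by $\delta$. It is prime if $S$ is irreducible.

By Lemma 1 and induction, the expansions of a wave survive every step of the sieve. Thus *every wave lies on $Y(S^*)$.*

The next lemma is classical. We also use the following observation, which is valid for formal series as well.

(∗) *Suppose that $s(\xi)$ has order $e\ge1$ at $0$ and solves $s'=s^j\cdot(\text{unit})$, with $j\in\mathbb Z$. Then $e-1=je$, so $e=1$ and $j=0$. In particular, such a solution is unique.*

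**Lemma 2.** *A wave that lies on an algebraic curve of degree at most $N$ satisfies (i).*

*Proof.* Lift $y$ to a holomorphic map $\varphi$ from $\mathbb C$ to the smooth projective model of its Zariski closure. By (∗), $\delta$ is regular and nonzero at every point of the image. So $\varphi(\xi_1)=\varphi(\xi_2)$ implies that $\xi_1-\xi_2$ lies in the period group $\Gamma$ of $y$.

Each nonconstant $y_i$ therefore takes every value at most $N$ times on $\mathbb C/\Gamma$. This quotient is a plane, a cylinder or a torus. Picard's theorem excludes essential singularities at its ends, and (i) follows. ∎

### 3.2 The varieties that survive the sieve

**Lemma 3.** *Let $Y$ be an irreducible component of $Y(S^*)$, of dimension $d$. Then $Y$ is invariant, and there is a smooth affine variety $Z$, birational to $Y$, with these properties:*

- *$\delta$ is regular on $Z$;*
- *there is a hypersurface $\Theta=\{\zeta=0\}$ on which $\delta\zeta\ne0$, and the functions $\zeta^{w_i}y_i$ are regular;*
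- *the solutions that start on $\Theta$ form a $(d-1)$-dimensional family in $L$.*

*Proof.* Let $S_1,\dots,S_s$ be those components of $S^*$ for which $Y(S_i)=Y$. There is at least one, so $Y$ is invariant. Choose a polynomial $q\not\equiv0$ on $Y$ that vanishes along all other components of $S^*$.

Suppose that $\dim S_i\le d-2$ for all $i\le s$. The polynomials $f$ of weight at most $m$, restricted to $Y$, span a space of dimension at least $Cm^d$, with $C>0$. The series $(qf)(\ell)$ has $O(m)$ terms with nonpositive exponent. Their coefficients are polynomials of degree $O(m)$ on $S_i$, and such polynomials span a space of dimension $O(m^{d-2})$.

So (8) for $g=qf$ imposes only $O(m^{d-1})$ linear conditions on $f$. For large $m$ there is a solution with $qf\not\equiv0$ on $Y$. This contradicts the defining property of $S^*$. We may therefore assume $\dim S_1\ge d-1$.

Substituting the generic element of $S_1$ embeds $\mathbb C(Y)$ in $\mathbb C(S_1)((\xi))$, and turns $\delta$ into $d/d\xi$. The elements without a pole form a valuation ring $\mathcal O$, which $\delta$ preserves. Some $1/y_i$ has positive order, so it or one of its derivatives is an element $\zeta$ of order one.

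The residue field of $\mathcal O$ contains all Taylor coefficients of each $f\in\mathcal O$, because these are the values of $\delta^jf/j!$ at $\xi=0$. Applied to $\zeta$ and $\zeta^{w_i}y_i$, this shows that it contains all $a_{j,i}$. Hence the residue field is $\mathbb C(S_1)$.

The residue field of a nontrivial valuation of $\mathbb C(Y)$ has transcendence degree at most $d-1$. When equality holds, the valuation ring is the local ring of a prime divisor on a normal model (Zariski and Samuel, 1960, Ch. VI, §14). Let $\Theta$ be this divisor, and let $Z$ be a sufficiently small affine neighbourhood of its generic point. The first two properties follow. The third follows from $\mathbb C(\Theta)=\mathbb C(S_1)$. ∎

### 3.3 The surviving surfaces

Besides standard surface theory, we use three results.

**(F1)** (Seidenberg, 1968.) A foliation on a smooth projective surface becomes *reduced* after finitely many blow-ups. It then has finitely many singular points. Each singular point lies on two invariant formal curves, and each regular point lies on one. These curves are smooth.

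**(F2)** (Miyaoka, McQuillan and Brunella; see Brunella, 2015, Chs. 7–9, and Pereira and Svaldi, 2019, §2.) Let $\mathcal F$ be a reduced foliation on a smooth projective surface $M$, with canonical divisor $K_{\mathcal F}$. If $K_{\mathcal F}$ is not pseudoeffective, then $\mathcal F$ is a fibration by rational curves. Otherwise the Kodaira and numerical dimensions of $K_{\mathcal F}$ agree, except for Hilbert modular foliations. For these, the Kodaira dimension is $-\infty$ and $H^1(M,\mathcal O_M)=0$.

**(F3)** (Fuchs and Poincaré; see Matsuda, 1980.) Consider a differential function field in one variable over an algebraically closed differential field $K$ of characteristic zero. Suppose that the derivation preserves all its valuation rings over $K$. Then the field is generated by a solution of a Riccati equation over $K$, or is generated by $v,\eta$ as in (M2) with $b_0\in K$ and constant $g_2,g_3$, or contains a constant transcendental over $K$.

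**Lemma 4.** *Let $Y$ be a two-dimensional component of $Y(S^*)$. Either $\delta$ has a nonconstant rational first integral on $Y$, or there is a dominant rational map from the phase space of a model to $Y$ that sends solutions to solutions.*

*Proof.* Assume that there is no such first integral. By (F1), choose a resolution $M$ of the projective closure of $Y$ on which the foliation $\mathcal F$ of $\delta$ is reduced. Let $D$ and $D_0$ be the divisors of poles and zeros of $\delta$. Then $K_{\mathcal F}=D-D_0$. Let $B$ be the reduced divisor at infinity.

Choose a smooth dense open set $U\subset Y$ over which the resolution is an isomorphism. It does not meet $D$. Choose a polynomial $q\not\equiv0$ on $Y$ that vanishes on $Y\setminus U$ and on the other components of $Y(S^*)$. We also take $q$ in the conductor of $Y$, so that $q$ times any regular function on the normalization of $Y$ is the restriction of a polynomial.

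Each $\ell\in S^*$ with $q(\ell)\ne0$ defines an invariant formal arc in $M$. The arc is centred on $B$, and is contained in neither $D$ nor $D_0$.

*(a) Only finitely many of these arcs are centred on $D$.*

At a regular point of $\mathcal F$ in $D\setminus D_0$, the restriction of $\delta$ to the leaf would have a pole, contrary to (∗). So the centre is a singular point of $\mathcal F$ or a point of $D\cap D_0$. There are finitely many such points. By (F1) and (∗), each is the centre of at most two arcs.

*(b) The divisor $D$ is not big.*

Suppose that it is. Let $B_1$ be the sum of $B$ and the polar divisor of $q^2$. For large divisible $m$, the rational functions $f$ with $\operatorname{div}f\ge B_1-mD$ form a space of dimension at least $Cm^2$, with $C>0$.

In characteristic zero, a derivation of an affine domain preserves its integral closure (Seidenberg, 1966). So no component of $D$ dominates a curve in $Y$. Each $f$ is therefore regular on the normalization of $Y$, and $qf$ is the restriction of a polynomial $\tilde f$. Put $g=q\tilde f$.

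If $q(\ell)=0$, then $g(\ell)=0$. Outside $D$, the function $g=q^2f$ is regular and vanishes on $B$. So $g(\ell)=O(\xi)$ for every arc not centred on $D$. Along each of the finitely many remaining arcs, $g$ has a pole of order $O(m)$.

Thus (8) imposes only $O(m)$ linear conditions on $f$. Some $g\not\equiv0$ on $Y$ satisfies them, which contradicts the defining property of $S^*$.

Write the Zariski decomposition as $D=P+D^-$, with $P$ nef and effective. By (b), $P\cdot D=P^2=0$.

*(c) The case $P=0$.*

The support of $D$ is empty or negative definite, so it can be contracted to normal points (Grauert, 1962). By normality, $\delta$ extends to the contracted surface. Vector fields on a normal surface lift to its minimal resolution (Burns and Wahl, 1974). That resolution $M'$ is a blow-down of $M$. Hence $\delta$ is a regular vector field on the projective surface $M'$.

The Zariski closure $\mathbb G$ of its flow in $\operatorname{Aut}^0(M')$ is a connected commutative algebraic group. Since there is no first integral, Rosenlicht's theorem on rational invariants gives an open orbit. So $Y$ is birational to $\mathbb G$, and $\delta$ is translation invariant. By Chevalley's structure theorem there are two possibilities.

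- The group contains a subgroup $\mathbb G_1$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Then $\mathbb C(Y)=K(v)$, where $K=\mathbb C(\mathbb G/\mathbb G_1)$ and either $\delta v\in K$ or $\delta v/v\in K$. This is (M1).
- The group is an abelian surface. Then it is isogenous to a product of elliptic curves or to the Jacobian of a genus two curve. These give (M2) and (M3).

*(d) The case $P\ne0$.*

We first show that $h^0(jD)\ge2$ for some $j$. There is no first integral, so $K_{\mathcal F}$ is pseudoeffective by (F2). Let $K_{\mathcal F}=P'+K^-$ be its Zariski decomposition. Then

$$0\le P\cdot P'\le P\cdot K_{\mathcal F}=-P\cdot D_0\le0.$$

By the Hodge index theorem, $P'$ is numerically a nonnegative rational multiple of $P$. Hence $K_{\mathcal F}$ is numerically equivalent to an effective $\mathbb Q$-divisor. If $H^1(M,\mathcal O_M)=0$, it follows that a multiple of $K_{\mathcal F}$ has a section. So $\mathcal F$ is not Hilbert modular, and the two dimensions in (F2) agree.

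In particular, $jK_{\mathcal F}\sim D_1$ for some $j>0$ and some effective $D_1$. If $D_0\ne0$, then $jD$ and $D_1+jD_0$ are distinct members of $|jD|$. If $D_0=0$, then $D=K_{\mathcal F}$ has numerical dimension one, and so has Kodaira dimension one. The claim follows in both cases.

Let $R$ be the moving part of $|jD|$. Since $D$ is not big, $R^2=R\cdot D=0$. Thus $|R|$ has no base points. After Stein factorization, it defines a fibration over a curve whose general fibre misses $D$.

Let $K$ be the function field of the base. For $f\in K$, the function $\delta f$ is regular on a general fibre, and so is constant on it. Hence $\delta K\subset K$. Also, $\delta$ preserves every valuation ring of $\mathbb C(Y)$ over $K$, because no horizontal curve lies in $D$.

Apply (F3) over $\overline K$. A transcendental constant is impossible, since some coefficient of its minimal polynomial over $\mathbb C(Y)$ would be a nonconstant first integral. The other two cases are defined over a finite extension of $K$, and give (M1) or (M2). ∎

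### 3.4 Algorithm to compute the degree bound

We now prove the theorem.

**Step N1: Write down the certificates**

A *truncated solution of order $2m$* is a tuple $(a_0,\dots,a_{2m})$ with $a_0\ne0$ that satisfies the equations of orders $0,\dots,2m$ obtained by substituting (4) into (2).

Let $\lambda$ be admissible and $y^0\in\mathbb C^n$. A *certificate of size $m$* for $(\lambda,y^0)$ is one of the following. In (C2)–(C4), the data are given by at most $m$ polynomials of degree at most $m$ in at most $m$ variables.

- **(C1)** Polynomials $g_1,\dots,g_s$ of weight at most $m$, with $s\le m$ and $g_s(y^0)\ne0$. For each $j$, every truncated solution $\ell$ of order $2m$ that has $g_i(\ell)=O(\xi^m)$ for all $i<j$ must have $g_j(\ell)=O(\xi)$.
- **(C2)** An invariant algebraic set of dimension at most one that contains $y^0$.
- **(C3)** An invariant surface $Y\ni y^0$, a model, a map $\Phi$ as in (ii), and an algebraic set $Y_1$ of dimension at most one. Every point of $Y\setminus Y_1$ must be a value of $\Phi$ at a smooth point of the phase space where $\Phi$ and the model's vector field are regular.
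- **(C4)** An irreducible invariant variety $Y\ni y^0$ of dimension $d\ge3$, with data $(Z,\Theta,\zeta)$ as in Lemma 3. The coefficients $a_0,\dots,a_m$ of the solutions starting on $\Theta$ must fill a set of dimension $d-1$.

In (C4), these coefficients are explicit rational expressions in the $\delta$-derivatives of $\zeta$ and $\zeta^{w_i}y_i$. The solutions belong to $L$ as soon as $H=0$ on $Y$ and $a_0\ne0$.

For data of bounded size, dimension, smoothness, irreducibility and ideal membership are given by effectively computable first-order formulas (Seidenberg, 1974; van den Dries and Schmidt, 1984). So the existence of a certificate of size $m$ is a first-order statement about $(\lambda,y^0)$ over $\mathbb C$. Admissibility is first-order as well.

**Lemma 5.** *Every pair $(\lambda,y^0)$ with admissible $\lambda$ has a certificate.*

*Proof.* Suppose that $y^0\notin Y(S^*)$. Take the polynomials used by the sieve, followed by one that vanishes on $Y(S^*)$ but not at $y^0$.

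For large $m$, a truncated solution is determined by $a_0,\dots,a_{r_0}$. Fix $j$. As $m$ grows, the truncated solutions with $g_i(\ell)=O(\xi^m)$ for $i<j$ form a decreasing sequence of algebraic sets in these coordinates. Their intersection is the set reached by the sieve after $j-1$ steps. The sequence is eventually constant, so (C1) holds for large $m$.

Now suppose that $y^0$ lies on a component $Y$ of $Y(S^*)$.

- If $\dim Y=1$, we have (C2).
- If $\dim Y\ge3$, Lemma 3 gives (C4).
- If $\dim Y=2$ and there is a rational first integral, then no orbit is Zariski dense in $Y$. The closure of the orbit of $y^0$ gives (C2).
- In the remaining case, Lemma 4 gives a dominant map. Its image contains a dense open subset of $Y$, which gives (C3). ∎

**Step N2: Increase the size until every pair is certified**

Let $X_m$ be the set of pairs $(\lambda,y^0)$, with $\lambda$ admissible, that have no certificate of size at most $m$. By quantifier elimination, $X_m$ is constructible and one can decide whether it is empty. Test $m=1,2,\dots$, and stop when $X_m=\emptyset$.

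This loop terminates. Otherwise the Zariski closures of the decreasing sets $X_m$ stabilize at a nonempty algebraic set. Let $V$ be one of its components. Each $X_m$ contains a dense Zariski open subset of $V$. By Baire's theorem the $X_m$ have a common point, contrary to Lemma 5.

**Step N3: Return $N=m^n$**

By Bézout's inequality, the subvarieties of $\mathbb C^n$ in the certificates have degree at most $N$. Let $y$ be a wave and let $y^0$ be a finite value of it. The pair $(\lambda,y^0)$ has a certificate of size at most $m$.

The certificate cannot be (C1), because Lemma 1 would give $g_1(y)\equiv0,\dots,g_s(y)\equiv0$ in turn. For (C2), Lemma 2 gives (i). For (C4) we have (iii).

For (C3), the wave lies on $Y$. If it lies on $Y_1$, Lemma 2 gives (i). Otherwise $y(\xi_0)=\Phi(z_0)$ for some $\xi_0$ and some regular point $z_0$. Uniqueness for the initial value problem then gives (ii). The theorem is proved. ∎

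## 4. Examples of meromorphic travelling waves

### 4.1 A family of fifth-order KdV equations

Consider (1) on the curve

$$45\alpha=(4\gamma-\beta)(2\beta+\gamma).$$

Scale $u$ so that $2\beta+\gamma=-90$, and put $A=360/\alpha$. Then $\beta=-40+20/A$ and $\gamma=-10-40/A$. The values $A=2,5,8$ give the Sawada-Kotera, Ito and Kaup-Kupershmidt equations.

The balances are $a=1$ and $a=A$. We call the corresponding poles type 1 and type 2. For these, (6) becomes

$$(r-3)(r^2-12r+40-40/A)\quad\text{and}\quad(r-12)(r^2-3r+10-10A). \tag{11}$$

Both balances are therefore resonant. We assume that neither quadratic in (11) has a positive integer root. This excludes countably many $A$, among them $1,2,5,8,10$. Put

$$\theta=10/A-1,\qquad p=\frac{Ac}{40(5-A)}.$$

Below, $\wp$ may be degenerate.

**Proposition.** *Up to translation, the nonconstant meromorphic solutions of (3) are:*

*(a) $u=a\wp$, where $a\in\{1,A\}$, $\ 2c=(36+\beta a)g_2$ and $2k=a(24+(\beta-\gamma)a)g_3$;*

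*(b) for $k\ne0$, $u=v^2$, where $v$ is a nonconstant solution of $v'^2=v^4+\frac14Cv-5p$ and $3C^2=-32k$;*

*(c) for $c=0$, $u=A\wp-g_3/\wp^2$, where $g_2=0$, $g_3\ne0$ and $k=-3(5A-14)(A-28)g_3$.*

*Proof.* Put

$$Q=u''-6u^2+10p,\qquad G=3u'^2-4uu''+12u^3+20pu,$$

$$I=\tfrac12\theta G^2+kG-2uQ'^2+2u'QQ'-2u^2Q^2-\tfrac23Q^3+10pQ^2.$$

Differentiation gives the identities

$$E=Q''-2uQ+\theta G+k,\qquad G'=2u'Q-4uQ',\qquad I'=G'E. \tag{12}$$

For a constant $G_0$, the equation $G=G_0$ is linear in $u'^2$ as a function of $u$. It integrates to

$$u'^2=4u^3+Cu^{3/2}-20pu+\tfrac13G_0. \tag{13}$$

On nonconstant solutions of (13) we have $Q=\frac34Cu^{1/2}$, and then (12) gives

$$E=\tfrac3{32}C^2+\theta G_0+k-\tfrac1{16}CG_0\,u^{-3/2}. \tag{14}$$

*Poles of type 1.* Let $u=\xi^{-2}+\tau\xi+\cdots$ solve (3). Take $C=-16\tau$, and choose $G_0$ so that the constant in (14) vanishes. Then (13) has the solution $\tilde u=\phi^{-2}$, where

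$$\phi'^2=1+\tfrac14C\phi^3-5p\phi^4+\tfrac1{12}G_0\phi^6,\qquad \phi=\xi+\cdots.$$

It satisfies $\tilde u=\xi^{-2}+\tau\xi+p\xi^2+O(\xi^4)$ and $E(\tilde u)=O(\xi^3)$. Since 3 is the only resonance, $u-\tilde u=O(\xi^7)$. Hence

$$u=\xi^{-2}+\tau\xi+p\xi^2+O(\xi^4),\qquad G'=O(\xi^2). \tag{15}$$

Suppose that all poles of a wave have type 1. Then $G'$ vanishes at every pole, so $G'\equiv0$ by Lemma 1. Now (14) forces $CG_0=0$ and $\frac3{32}C^2+\theta G_0+k=0$. If $C=0$, we get (a) with $a=1$. Otherwise we get (b), with $v=4Q/(3C)$.

*Poles of type 2.* These expansions are even, because (3) is reversible and there is no odd resonance. By (7),

$$u=A\xi^{-2}+p_2\xi^2+O(\xi^4),\qquad (5-A)p=2(7-5A)p_2. \tag{16}$$

Let $J(r)\xi^{r-12}$ be the linearization of the weight 12 part of $I$ at $A\xi^{-2}$, in the direction $\xi^{r-2}$. Since $G\sim12A^2(A-1)\xi^{-6}$, linearizing $I'=G'E$ gives

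$$J(r)=-72A^2(A-1)(r+1)(r^2-3r+10-10A).$$

So $J(12)\ne0$, and the value of $I$ fixes the free coefficient. All type 2 poles of a given wave thus have the same expansion. If there are any, then after a translation they form the period group $\Gamma$, and $u$ is even.

The function $G'$ has poles exactly on $\Gamma$, and vanishes at all other poles of $u$. Let $N_\Gamma(r)$ be the counting function of $\Gamma$. By the first main theorem and (10), $T(r)=O(N_\Gamma(r)+\log r)$ outside a set of finite measure. So $u$ is rational, rational in an exponential, or elliptic, according to the rank of $\Gamma$. By (9), it is bounded at the ends of $\mathbb C/\Gamma$. Therefore

$$u=A\wp(\xi)+\sum_j\wp(\xi-x_j)+\text{const},$$

where the $x_j$ are the type 1 poles modulo $\Gamma$.

Likewise $G$ is a cubic polynomial in $\wp$, so $G'=\wp'\chi(\wp)$ with $\chi$ quadratic. By (15), each $x_j$ is a multiple zero of $G'$. So the $x_j$ consist of at most two half-periods, or of one pair $\pm x_0$ with $\wp'(x_0)\neq0$. If there are no $x_j$, we get (a) with $a=A$. In the other cases we compare coefficients with (15) and (16), writing $e_i$ for the values of $\wp$ at the half-periods.

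*Two half-periods.* The constant terms give $Ae_1+e_3=Ae_2+e_3$, which is impossible.

*One half-period.* The constant terms give $e_1=Ae_1$. So $e_1=0$ and $g_2\ne0$. Then $20p=(1-5A)g_2$ and $20p_2=(A-5)g_2$. Now (16) gives $(A-1)(A-5)=0$, which is excluded.

*A pair $\pm x_0$.* Put $s=\wp(x_0)$ and $\mu=\wp''(x_0)/\wp'(x_0)$. The duplication formulas are

$$\wp(2x_0)=\tfrac14\mu^2-2s,\qquad \wp'(2x_0)=-\wp'(x_0)-\mu(\wp(2x_0)-s).$$

The constant terms give $\wp(2x_0)=(2-A)s$, so $\mu^2=4(4-A)s$. The coefficient of $\xi^3$ in (15) gives $A\wp'''(x_0)+\wp'''(2x_0)=0$, that is,

$$s\,[\,2\wp'(x_0)-(A-2)\mu s\,]=0.$$

If $s\ne0$, then $\wp''(x_0)=2(A-2)(4-A)s^2$ and $g_2=4(A^2-6A+11)s^2$. The coefficients of $\xi^2$ are then given by

$$5p=(-5A^3+41A^2-76A+16)s^2,\qquad 5p_2=(A^3-16A^2+71A-80)s^2.$$

Equation (16) becomes $(A-1)(A-2)(A-5)(A-8)=0$, which is excluded. So $s=\mu=g_2=0$, and the addition formula gives $u=A\wp-g_3/\wp^2$.

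Finally, substitution into (3) verifies (a) and (c) and gives the stated values of $c$ and $k$. Equation (14) verifies (b). ∎

The waves (b) and (c) have poles with $\tau\ne0$. A quadratic polynomial in tanh and sech, in sn, or in cn is even about each pole if it has no residues. So none of the five methods of Baldwin *et al.* can return these waves.

### 4.2 Equations of Burgers type

Neither (ii) nor (iii) can be omitted from the theorem.

The equation $u''+3uu'+u^3+cu+k=0$ is nondegenerate, with weights $1,2$. It is solved by $u=\psi'/\psi$ whenever $\psi'''+c\psi'+k\psi=0$. For each integer $j\ge2$ and suitable $c,k$, we may take

$$\psi=e^{-(j+1)\xi/3}(1+e^\xi+e^{j\xi}).$$

This front has $j$ poles per period. For $j>N$ it satisfies only (ii).

Next, let $\psi=\sum_{j=1}^4e^{\kappa_j\xi}$, where the three differences $\kappa_j-\kappa_4$ are linearly independent over $\mathbb Q$. Then $u=\psi'/\psi$ solves a nondegenerate equation with leading part $u'''+4uu''+3u'^2+6u^2u'+u^4$. Solving a Vandermonde system shows that $\mathbb C(u,u',u'')$ contains the three algebraically independent functions $e^{(\kappa_j-\kappa_4)\xi}$. This wave lies on no surface, and satisfies only (iii).

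## 5. Other Algorithms and Related Work

Step W3 extends the subequation method of Musette and Conte (2003), who fit a first-order equation to finitely many Laurent series. Here the equation is fitted to whole families, may have any order, and is used to cut those families down. Lemma 1 rests on a Clunie-type estimate, as does the theorem of Eremenko (2006). Polynomials with controlled poles along Laurent families, and divisors such as $\Theta$, are central to the work of Adler and van Moerbeke (1989) on integrable systems.

The method of Demina and Kudryashov (2011) accepts free Laurent coefficients, but the order of the elliptic solution must then be chosen in advance. Eremenko *et al.* (2009) and Demina (2022) treat particular classes of equations without the finiteness property. The theorem supplies the missing bound for the systems (2), outside the subsystems in (ii) and (iii).

Lemma 4 depends on the classification of foliations by McQuillan (2008) and Brunella (2015). Its alternatives resemble those of Guillot (2019), who starts from a Zariski dense single-valued solution on a surface. That hypothesis says nothing about isolated algebraic orbits, whose degree is the main issue here.

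Bounding the degree of invariant curves is a form of the Poincaré problem. Lins Neto (2002) showed that it has no uniform answer in general. Pereira and Svaldi (2019) bound the degree of non-isotrivial plane fibrations of given genus at least two. Huang *et al.* (2026) decide the existence of rational first integrals on surfaces, and note that their result gives no bound for isolated invariant curves. The passage from pointwise statements to uniform bounds in Step N2 is a standard compactness argument, in the manner of van den Dries and Schmidt (1984).

## 6. Discussion and Conclusions

We have given a computable degree bound for travelling waves that is uniform in the parameters and allows resonances. With at most one resonance per balance, finitely many ansätze contain all waves. With more resonances, any remaining wave lies on a subsystem of bounded degree that has a full family of Laurent solutions.

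There are limitations. The ODEs must have the explicit form (2), with finitely many balances. Implicit equations, some of which Eremenko's theorem covers, are not treated. For degenerate parameter values, only the elliptic and solitary waves specified in Step W1 are covered. The families in (ii) may also contain multivalued solutions, and we do not decide which members are meromorphic. The subsystems in (iii) are not integrated.

Step W4 uses quantifier elimination, and we have no estimate of its cost. The algorithm has not been implemented, and $N$ has not been evaluated in the examples. The sieve can be used without Step W4, however. If it reaches a finite set $S$, then every wave has at most $|S|$ poles per period, because two poles with the same expansion differ by a period.
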